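# Simulations of accessible functors: a full model of linear logic, and Hyvernat's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyvernat proved that polynomial endofunctors and simulations form a symmetric monoidal closed category. He obtained an exponential only after forgetting the 2-cells of simulations, and conjectured that this quotient is unnecessary. Over **Set**, we extend his theorem to all accessible endofunctors of presheaf categories, and obtain a model of full intuitionistic linear logic without the quotient. We also show that an enlargement is necessary: the conjecture is false, and the original category has no exponential modality at all. Finally, we prove a corrected, two-dimensional form of the conjecture.

## 1. Introduction

### Known results

Let PFSim be the following category. Its objects are polynomial endofunctors of the categories $\mathbf{Set}^I$. A morphism $F\to G$ is an isomorphism class of pairs $(L,\lambda)$, where $L$ is the functor induced by a span and $\lambda:LF\Rightarrow GL$. Hyvernat [H1, H2] proved the following.

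* PFSim is symmetric monoidal closed, with finite biproducts. Its tensor and internal hom are Kan extensions, whose existence is established for polynomial functors.
* The quotient of PFSim that identifies any two simulations with isomorphic spans has cofree commutative comonoids (called "free" there). Thus this quotient models intuitionistic linear logic.

He conjectured that his formula for cofree commutative comonoids works in PFSim itself [H2, §3.2]. He also asked whether the formulas for tensor and hom extend to analytic functors [H2, §3.4]. I know of no later improvement of his theorem or resolution of the conjecture.

Several neighbouring results are known. Day and Lack [DL] studied closedness of convolution on small functors. Profunctors, without endofunctors or simulation cells, have exponentials [CW, FGHW, FGH], as do their ∞-categorical analogues [HM]. The finite multiset functor does not preserve pullbacks, so it does not act on spans in the obvious way (see [COP]). This last observation excludes only one construction of an exponential.

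### New results

For a small category $A$, put $\widehat A=[A^{op},\mathbf{Set}]$. A functor between presheaf categories is *accessible* if it preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$. Polynomial functors, analytic functors and the finite powerset functor are examples.

Our objects are pairs $(A,F)$, with $F$ an accessible endofunctor of $\widehat A$. We call $A$ the category of *states*.

A *lax map* $(A,F)\to(B,G)$ is a functor $L:\widehat A\to\widehat B$ with a natural transformation $\lambda:LF\Rightarrow GL$, its *cell*. Composition is
$$(L',\lambda')(L,\lambda)=(L'L,\ \lambda'L\circ L'\lambda).$$
An isomorphism of parallel lax maps is a natural isomorphism $\theta:L\Rightarrow L'$ with $G\theta\circ\lambda=\lambda'\circ\theta F$. A *simulation* is a lax map with $L$ cocontinuous.

Take isomorphism classes of simulations as morphisms, and let the states range over sets, groupoids or categories. Cocontinuous functors $\mathbf{Set}^I\to\mathbf{Set}^J$ are those induced by spans, so we obtain full inclusions
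$$\mathrm{PFSim}\subset\mathrm{Sim}_{set}\subset\mathrm{Sim}_{gpd}\subset\mathrm{Sim}_{cat}.$$

**Theorem A.**

1. The three categories $\mathrm{Sim}_{set}$, $\mathrm{Sim}_{gpd}$ and $\mathrm{Sim}_{cat}$ are symmetric monoidal closed and have all small biproducts. Tensor and hom are given by Hyvernat's Kan extension formulas. All the inclusions above preserve this structure.
2. $\mathrm{Sim}_{gpd}$ and $\mathrm{Sim}_{cat}$ have linear exponential comonads, also given by a Kan extension: $!F=\operatorname{Lan}_j(jF)$, with $j$ defined in §3.5. They are therefore models of full intuitionistic linear logic.

Write $\sigma$ for the symmetry of the tensor product.

**Theorem B.** Let $\mathcal C$ be PFSim or $\mathrm{Sim}_{set}$.

1. The functor $P(X_0,X_1,X_2,X_3)=(X_0,X_0,X_0,X_0)$ has no cofree commutative comonoid in $\mathcal C$. In particular, Hyvernat's conjecture is false.
2. There is no lax monoidal endofunctor $T$ of $\mathcal C$ with a monoidal natural transformation $d_F:TF\to F\otimes F$ satisfying $\sigma d_F=d_F$. In particular, $\mathcal C$ has no linear exponential comonad.

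Let $\mathbf S$ be the (2,1)-category obtained from $\mathrm{Sim}_{gpd}$ by keeping isomorphisms of simulations as 2-cells. Let $\operatorname{Sym}A$ be the free symmetric monoidal groupoid on a groupoid $A$.

**Theorem C.** Every object $(A,F)$ of $\mathbf S$ has a cofree coherently commutative comonoid $(\operatorname{Sym}A,\operatorname{Sym}F)$. If $F$ is given by a polynomial diagram $I\xleftarrow{n}D\to S\to I$, then
$$(\operatorname{Sym}F)(Z)(i_1,\dots,i_k)=\sum_{s_1\in S(i_1),\dots,s_k\in S(i_k)}\ \prod_{d_1\in D(s_1),\dots,d_k\in D(s_k)}Z(nd_1,\dots,nd_k).$$

This is the conjectured diagram $\mathcal M_f(I)\leftarrow D^*\to S^*\to\mathcal M_f(I)$, with both lists and multisets replaced by Sym. Section 6 answers the question about analytic functors.

Hyvernat's monoidal closed structure exists over any locally cartesian closed base. Our results, like his exponential and his conjecture, are over **Set**. As in PFSim, hom-collections may be large.

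## 2. A Kan extension lemma

We use three standard facts. For the first two, see [AR].

**(F1)** Each functor $\operatorname{Hom}(X,-)$ on $\widehat A$ is accessible. Accessible functors between presheaf categories are closed under composition, small limits and small colimits. A functor into $\widehat B$ is accessible if its component at each $b\in B$ is.

**(F2)** A functor on $\widehat A$ preserving $\kappa$-filtered colimits is the left Kan extension of its restriction to the essentially small category $\widehat A_\kappa$ of $\kappa$-presentable objects. In particular, an accessible functor $\widehat A\to\mathbf{Set}$ is a small colimit of representables.

**(F3)** Put $(X_1\boxtimes\dots\boxtimes X_n)(a_1,\dots,a_n)=\prod_kX_k(a_k)$. Restriction along $\boxtimes$ is an equivalence from cocontinuous functors $\widehat{\prod A_k}\to\widehat C$ to functors $\prod\widehat{A_k}\to\widehat C$ that are cocontinuous in each variable. The same holds in the presence of further variables.

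We identify $\prod\widehat{A_k}$ with $\widehat{\coprod A_k}$. The functor $\boxtimes$ preserves filtered colimits.

**Lemma 1.** Let $K:\widehat A\to\widehat B$ and $F:\widehat A\to\widehat A$ be accessible. Then $K_*F:=\operatorname{Lan}_K(KF)$ exists and is accessible. Let $\eta:KF\Rightarrow(K_*F)K$ be its unit. For every cocontinuous $L:\widehat B\to\widehat C$ and every functor $\Phi:\widehat B\to\widehat C$, the map $\alpha\mapsto\alpha K\circ L\eta$ is a bijection
$$\operatorname{Nat}(L\circ K_*F,\Phi)\cong\operatorname{Nat}(LKF,\Phi K),$$
natural in $L$ and $\Phi$.

*Proof.* Choose $\kappa$ so that $KF$ preserves $\kappa$-filtered colimits, and let $\iota:\widehat A_\kappa\to\widehat A$ be the inclusion. Define
$$K_*F(Z)=\int^{p\in\widehat A_\kappa}\operatorname{Hom}(Kp,Z)\cdot KFp.$$
This is accessible by (F1). Since $L$ preserves this colimit,
$$\operatorname{Nat}(L\circ K_*F,\Phi)\cong\operatorname{Nat}(LKF\iota,\Phi K\iota)\cong\operatorname{Nat}(LKF,\Phi K).$$
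The second bijection is (F2) for $LKF$. The case $L=\mathrm{id}$ gives the Kan extension and its unit. For general $L$, the bijection agrees with $\alpha\mapsto\alpha K\circ L\eta$ after restriction along $\iota$, so the two are equal. ∎

Thus $(K,\eta)$ is a lax map $F\to K_*F$. We need its universal property with parameters.

**Corollary 2.** Let $L:\mathcal X\times\widehat B\to\widehat C$ be cocontinuous in its last variable. Let $E$ and $H$ be endofunctors of $\mathcal X$ and $\widehat C$. Composition with $(K,\eta)$ is a bijection between natural families
$$L(EU,K_*F(Z))\to HL(U,Z)\qquad\text{and}\qquad L(EU,KFX)\to HL(U,KX).$$
An isomorphism $L\cong L'$ respects cells of the first kind if and only if its restriction along $K$ respects the corresponding cells of the second kind.

*Proof.* Apply Lemma 1 for each $U$. Naturality in $U$ and compatibility with an isomorphism are equations between transformations with domain $L(EU,K_*F(-))$. By Lemma 1, such equations can be checked after composition with $\eta$. ∎

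## 3. Proof of Theorem A

Lifting closed structure by pushforward and pullback is a familiar method; see, for example, [MZ]. We carry it out in a multicategory, so that coherence follows from universal properties.

### 3.1 Tensor product

A *multisimulation* $(F_1,\dots,F_n)\to G$ is a lax map $F_1\times\dots\times F_n\to G$ whose functor is cocontinuous in each variable. For $n=0$, it is a coalgebra $Y\to GY$. Isomorphism classes of multisimulations form a symmetric multicategory under substitution.

Define
$$F_1\otimes\dots\otimes F_n=\boxtimes_*(F_1\times\dots\times F_n),$$
with states $\prod A_k$. For $n=0$ this is the identity functor of **Set**, denoted $\mathbf 1$. For $n=2$ it is Hyvernat's formula:
$$(F\otimes G)(Z)(a,b)=\int^{X,Y}\operatorname{Hom}(X\boxtimes Y,Z)\times FX(a)\times GY(b).\tag{1}$$

Let $\Gamma$ be any list of objects. By (F3) and Corollary 2, composition with $(\boxtimes,\eta)$ is an equivalence between the groupoids of multisimulations
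$$(\Gamma,F_1\otimes\dots\otimes F_n)\to H\qquad\text{and}\qquad(\Gamma,F_1,\dots,F_n)\to H.$$
So the multicategory is representable. It therefore comes from a symmetric monoidal structure with this tensor product [He, S].

### 3.2 Internal hom

For $M\in\widehat{B^{op}\times C}$ and $Y\in\widehat B$, put $(M\bullet Y)(c)=\int^bM(b,c)\times Y(b)$. The assignment $M\mapsto M\bullet-$ is an equivalence onto the cocontinuous functors $\widehat B\to\widehat C$. For objects $(B,G)$ and $(C,H)$, define
$$(G\multimap H)(M)(b,c)=\operatorname{Nat}_Y\big(GY(b),\ H(M\bullet Y)(c)\big).\tag{2}$$

Suppose $G$ preserves $\kappa$-filtered colimits. By (F2), we may restrict $Y$ to $\widehat B_\kappa$ in (2). Hence (2) is a small limit of the accessible functors $M\mapsto H(M\bullet p)(c)$. So $G\multimap H$ is an accessible endofunctor of $\widehat{B^{op}\times C}$.

The universal property of the coend defining $\bullet$ gives a bijection
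$$\operatorname{Hom}\big(N,(G\multimap H)M\big)\cong\operatorname{Nat}_Y\big(N\bullet GY,\ H(M\bullet Y)\big),\tag{3}$$
natural in $N$ and $M$. The identity of $(G\multimap H)M$ thus makes $\bullet$ into a multisimulation $\mathrm{ev}:(G\multimap H,G)\to H$.

Let $E$ be the product of the endofunctors in a list $\Gamma$. Up to isomorphism, the functor of a multisimulation $(\Gamma,G)\to H$ is $(U,Y)\mapsto LU\bullet Y$, with $L$ cocontinuous in each variable. Apply (3) with $N=LEU$ and $M=LU$. It identifies the cells for this functor with the cells $LE\Rightarrow(G\multimap H)L$. By naturality, this identification respects isomorphisms. So composition with ev gives
$$\operatorname{Hom}(\Gamma;G\multimap H)\cong\operatorname{Hom}(\Gamma,G;H),$$
which proves closedness.

To recover Hyvernat's formula, put $(Y\triangleright Z)(b,c)=\mathbf{Set}(Y(b),Z(c))$. Then $\operatorname{Hom}(M,Y\triangleright Z)\cong\operatorname{Hom}(M\bullet Y,Z)$. The Yoneda lemma in $Z$ gives
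$$\operatorname{Ran}_\triangleright(G-\triangleright H-)(M)\cong\int_YGY\triangleright H(M\bullet Y),$$
and this is (2).

### 3.3 Biproducts

Given a small family $(A_s,F_s)$, consider $(\coprod A_s,\prod F_s)$. With the projections $\pi_s$, it is clearly a product.

Let $\iota_s\dashv\pi_s$ be extension by empty presheaves. It is a simulation, whose cell is the identity in component $s$. Every cocontinuous functor $L$ on $\prod\widehat{A_s}$ is canonically $\coprod_sL_s\pi_s$, where $L_s=L\iota_s$. Hence
$$\operatorname{Nat}\Big(L\circ\prod F_s,\ GL\Big)\cong\prod_s\operatorname{Nat}(L_sF_s\pi_s,GL)\cong\prod_s\operatorname{Nat}(L_sF_s,GL_s).$$
So the $\iota_s$ exhibit a coproduct. Finally, $\pi_t\iota_s$ is the identity if $s=t$, and the empty simulation otherwise.

### 3.4 The inclusions

Sets and groupoids are closed under products, opposites and coproducts. So the three constructions restrict to $\mathrm{Sim}_{set}$ and $\mathrm{Sim}_{gpd}$.

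Polynomial functors are those of the form $FX(i)=\sum_{s\in S(i)}\operatorname{Hom}(D_s,X)$, with $D_s\in\mathbf{Set}^I$. For two such functors, (1), (2) and the Yoneda lemma give
$$(F\otimes F')(Z)(i,i')=\sum_{s\in S(i),\,s'\in S'(i')}\operatorname{Hom}(D_s\boxtimes D'_{s'},Z),\tag{4}$$
$$(F\multimap F')(M)(i,i')=\prod_{s\in S(i)}\ \sum_{s'\in S'(i')}\operatorname{Hom}(D'_{s'},M\bullet D_s).$$
The first is polynomial. The second is built from the variables $M(k,k')$ by sums and products, so it is polynomial by distributivity. Biproducts of polynomial functors are also polynomial. This proves part 1.

### 3.5 The exponential

For a category of states $A$, define $A^!$ to be a small skeleton of the following subcategory of $\widehat A$.

* For $\mathrm{Sim}_{cat}$, take the finitely presentable presheaves and all maps between them.
* For $\mathrm{Sim}_{gpd}$, take the finite coproducts of representables and the isomorphisms between them. In this case $A^!\simeq\operatorname{Sym}A$.

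These are the exponentials on profunctors of [CW] and [FGHW], respectively. Define the finitary functor
$$j_A:\widehat A\to\widehat{A^!},\qquad j_A(X)(p)=\operatorname{Hom}(p,X).$$
Call a functor $\widehat A\to\widehat B$ *admissible* if it is isomorphic to $Lj_A$ with $L$ cocontinuous. We need four properties.

**(N1)** The assignment $L\mapsto Lj_A$ is an equivalence from the groupoid of cocontinuous functors $\widehat{A^!}\to\widehat B$ to the groupoid of admissible functors $\widehat A\to\widehat B$.

**(N2)** Admissible functors are closed under composition and pairing.

**(N3)** We have $(A+B)^!\simeq A^!\times B^!$ and $j_{A+B}(X,Y)\cong j_AX\boxtimes j_BY$. Also $\emptyset^!=1$, and $j_\emptyset$ selects the singleton.

**(N4)** Functors that are cocontinuous in each of finitely many variables are admissible.

Property (N3) and closure under pairing are immediate. For (N4), the functor $\boxtimes$ is $j$ followed by restriction along the functor sending $(a_1,\dots,a_n)$ to the coproduct of the corresponding representables. Now use (F3).

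For categories, $\widehat A$ is the free completion of $A^!$ under filtered colimits, and $j_A$ restricts to the Yoneda embedding on $A^!$. So admissible means finitary, and (N1) and (N2) follow.

For groupoids, admissible means analytic in the sense of [FGHW], and we use Fiore's results [F]. Analytic functors between presheaf categories over groupoids are closed under composition. Moreover, each quasi-cartesian transformation $Lj\Rightarrow L'j$ comes from a unique transformation $L\Rightarrow L'$ [F, §4]. Every natural isomorphism is quasi-cartesian, so (N1) and (N2) follow here too.

Write Sim for the category under consideration. Let $\mathcal K$ have the same objects, and isomorphism classes of lax maps with admissible functor as morphisms. By (N2) and (N4), $\mathcal K$ has finite products, given by $F_1\times\dots\times F_n$.

By (N4), every multisimulation is a morphism of $\mathcal K$ out of a product. This gives a map of symmetric multicategories, that is, a lax symmetric monoidal functor
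$$J:(\mathrm{Sim},\otimes)\to(\mathcal K,\times).$$
Its structure maps are the lax maps $(\boxtimes,\eta)$.

Put $!F=j_*F$. By (N1) and Corollary 2, $(j,\eta):F\to J(!F)$ is a universal arrow. Hence $!$ is left adjoint to $J$.

The induced comparison $!(F\times G)\to{!F}\otimes{!G}$ is the transpose of
$$F\times G\longrightarrow{!F}\times{!G}\longrightarrow{!F}\otimes{!G}.\tag{5}$$
To see that it is invertible, we show that (5) is also a universal arrow. Its functor is $j_{A+B}$ by (N3), so (N1) applies to it. For a cocontinuous $L$, three applications of Corollary 2 successively identify the following kinds of cells, compatibly with isomorphisms:
$$\begin{aligned}
L(({!F}\otimes{!G})V)&\to HL(V),\\
L({!F}(Z)\boxtimes{!G}(Z'))&\to HL(Z\boxtimes Z'),\\
L({!F}(Z)\boxtimes jGY)&\to HL(Z\boxtimes jY),\\
L(jFX\boxtimes jGY)&\to HL(jX\boxtimes jY).
\end{aligned}$$
So (5) is universal. The nullary comparison is invertible because $j_\emptyset$ is the nullary $\boxtimes$.

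By doctrinal adjunction [K], invertibility of these comparisons makes $!\dashv J$ a symmetric monoidal adjunction. Such an adjunction, between a cartesian category and a symmetric monoidal closed category, induces a linear exponential comonad on the latter [B; M, §7]. This proves part 2. ∎

## 4. Proof of Theorem B

In this section all states form sets. A cocontinuous functor is then a matrix,
$$DZ(j)=\coprod_iD(i,j)\times Z(i).$$
The proof rests on a simple observation. A map of the form $Du$ changes only the second coordinate of an element. By the Yoneda lemma, a natural transformation between matrices changes only the first.

Morphisms $\mathbf 1\to F$ are isomorphism classes of $F$-coalgebras. Parallel simulations can be added by taking the coproduct of their functors, with the induced cell. Composition and $\otimes$ distribute over this addition, because multisimulations are cocontinuous in each variable.

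### 4.1 Test objects

For a pointed set $(I,0)$, let $R_I$ be the polynomial functor $R_I(Z)(i)=Z(0)$. By (4), $R_I\otimes R_J=R_{I\times J}$. A pointed map $h:J\to I$ gives a simulation $h^*:R_I\to R_J$, with functor $Z\mapsto Z\circ h$ and identity cell. This defines a strong symmetric monoidal functor $(\mathbf{Set}_*,\times)^{op}\to\mathrm{PFSim}$.

Put
$$Q=R_{\{0,1\}},\qquad P=Q\otimes Q,\qquad f=\mathrm{id}+\sigma:P\to P.$$
This $P$ is the functor in Theorem B, and $f\sigma=f$. Let $\tau$ denote the interchange of the middle two factors in a fourfold tensor product.

A coalgebra for $Q^{\otimes n}$ is a family $Z$ indexed by $\{0,1\}^n$, with maps $Z(i)\to Z(0)$ for all $i$. Call the elements of $Z(0)$ *roots*. The *profile* of a root is a word of $n$ cardinals: its $k$-th letter counts the preimages of the root in the set indexed by the $k$-th unit vector. Coalgebra isomorphisms preserve profiles.

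For a cardinal $\kappa$, let $y_\kappa$ be the $Q$-coalgebra with $y_\kappa(0)=1$ and $y_\kappa(1)=\kappa$. Then $y_{\kappa_1}\otimes\dots\otimes y_{\kappa_n}$ has a single root, of profile $\kappa_1\cdots\kappa_n$.

Suppose $e:C\to Q\otimes Q$ has matrix $E$, and $g$ is a $C$-coalgebra such that $eg$ has exactly one root. Then exactly one state $i$ of $C$ has $E(i,0)\times g(i)\ne\emptyset$, and both factors are singletons. Call $i$ the *root state* of $g$.

### 4.2 The obstruction

**Lemma 3.** In $\mathrm{Sim}_{set}$ there do not exist morphisms
$$e:C\to Q\otimes Q,\qquad b:C\otimes C\to W,\qquad d:W\to P\otimes P,\qquad g,h:\mathbf 1\to C$$
and cardinals $\kappa\neq\mu$ satisfying all of the following:

* (a) $\sigma d=d$;
* (b) $db=(f\otimes f)\,\tau\,(e\otimes e)$;
* (c) $b(g\otimes h)=b(h\otimes g)$;
* (d) $eg=y_\kappa\otimes y_\kappa$, $\ eh=y_\mu\otimes y_\mu$, and $g,h$ have the same root state.

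*Proof.* Represent $e$ and $d$ by matrices $E$ and $D$ with their cells. Represent $b$ by a multisimulation $B:(C,C)\to W$. By (b), we can fix a natural isomorphism
$$DB(X,Y)(j_1,j_2,j_3,j_4)\ \cong\coprod_{p\in\{1,2\},\ q\in\{3,4\}}EX(j_p,j_q)\times EY(j_{p'},j_{q'}),\tag{6}$$
where $\{p,p'\}=\{1,2\}$ and $\{q,q'\}=\{3,4\}$. It respects cells. So it is an isomorphism of coalgebras whenever $X$ and $Y$ are coalgebras.

Let $U$ be the family that is a singleton at the common root state and empty elsewhere. There are unique maps of families $U\to g$ and $U\to h$. For $X\in\{U,g,h\}$, the set $EX(0)$ is a singleton. Hence, for $X,Y\in\{U,g,h\}$, the set
$$DB(X,Y)(0)=\coprod_wD(w,0)\times B(X,Y)(w)$$
has exactly four elements $r_{pq}(X,Y)$, one for each summand of (6).

By naturality of (6), $r_{pq}(X,Y)$ is the image of $r_{pq}(U,U)$ under a map of the form $Du$. Its first coordinate is therefore independent of $X$ and $Y$. So we can write
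$$r_{pq}(X,Y)=\big(\delta_{pq},\,z_{pq}(X,Y)\big),\qquad\delta_{pq}\in\coprod_wD(w,0).$$

By (6) and (d), the roots have the following profiles.

| | $r_{13}$ | $r_{14}$ | $r_{23}$ | $r_{24}$ |
|---|---|---|---|---|
| $DB(g,h)$ | $\kappa\mu\kappa\mu$ | $\kappa\mu\mu\kappa$ | $\mu\kappa\kappa\mu$ | $\mu\kappa\mu\kappa$ |
| $DB(h,g)$ | $\mu\kappa\mu\kappa$ | $\mu\kappa\kappa\mu$ | $\kappa\mu\mu\kappa$ | $\kappa\mu\kappa\mu$ |

The four profiles in each row are distinct.

By (c), there is a coalgebra isomorphism $u:B(g,h)\to B(h,g)$. The map $Du$ preserves profiles, so it sends $r_{14}(g,h)$ to $r_{23}(h,g)$. It does not change first coordinates. Hence
$$\delta_{14}=\delta_{23}.$$

By (a), there is an isomorphism of simulations $s:D\to\sigma D$. The coalgebra $\sigma DB(g,h)$ has the same roots as $DB(g,h)$, with the two halves of each profile exchanged. So the component of $s$ at $B(g,h)$ sends $r_{14}(g,h)$ to $r_{23}(g,h)$. It does not change second coordinates. Hence
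$$z_{14}(g,h)=z_{23}(g,h).$$

Thus $r_{14}(g,h)=r_{23}(g,h)$. This is impossible, since these elements lie in different summands of (6). ∎

### 4.3 No cofree commutative comonoid

The commutative monoid $(\mathbb N,+,0)$ in $(\mathbf{Set}_*,\times)$ gives a commutative comonoid $C=R_{\mathbb N}$ in PFSim, with comultiplication $\Delta$. The inclusion $\{0,1\}\subset\mathbb N$ gives a morphism $q:C\to Q$. Put $e=(q\otimes q)\Delta$. Its functor is $EZ(j,j')=Z(j+j')$.

Let $g_\kappa(n)=\kappa^n$, with its unique $C$-coalgebra structure. Then $eg_\kappa=y_\kappa\otimes y_\kappa$, and the root state is $0$. So $g=g_1$ and $h=g_2$ satisfy (d).

Suppose $\varepsilon:W\to P$ is a cofree commutative comonoid on $P$. Put $d=(\varepsilon\otimes\varepsilon)\Delta_W$. This satisfies (a).

The object $C\otimes C$ is a commutative comonoid, with comultiplication $\tau(\Delta\otimes\Delta)$. So there is a unique comonoid morphism $b:C\otimes C\to W$ with $\varepsilon b=f(q\otimes q)$. Then
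$$db=(\varepsilon b\otimes\varepsilon b)\,\tau\,(\Delta\otimes\Delta)=(f\otimes f)\,\tau\,(e\otimes e),$$
which is (b).

Finally, $b\sigma$ is a comonoid morphism, and $\varepsilon b\sigma=f\sigma(q\otimes q)=\varepsilon b$. Uniqueness gives $b\sigma=b$, which implies (c). This contradicts Lemma 3 and proves part 1.

### 4.4 No exponential

Suppose $(T,m,m_0)$ and $d$ are as in part 2. Monoidality of $d$ means that
$$d_{F\otimes G}\,m=\tau(d_F\otimes d_G),\qquad d_{\mathbf 1}m_0=\mathrm{id},$$
where we suppress unit isomorphisms. For $x:\mathbf 1\to F$, put $x^T=Tx\circ m_0$. Naturality and the unit law give
$$d_Fx^T=x\otimes x,\qquad m(x^T\otimes y^T)=(x\otimes y)^T.$$

Take $C=TQ$, $W=TP$, $e=d_Q$, $d=d_P$ and $b=Tf\circ m$. Condition (a) is assumed. Condition (b) follows from naturality and monoidality of $d$.

For every cardinal $\kappa$, we have $ey_\kappa^T=y_\kappa\otimes y_\kappa$. The object $C$ has only a set of states. So there are cardinals $\kappa\ne\mu$ for which $g=y_\kappa^T$ and $h=y_\mu^T$ have the same root state. This is (d).

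Condition (c) holds because
$$b(g\otimes h)=(y_\kappa\otimes y_\mu+y_\mu\otimes y_\kappa)^T=b(h\otimes g).$$
This contradicts Lemma 3.

A linear exponential comonad is lax monoidal, its counit $\varepsilon$ and contraction $c$ are monoidal natural transformations, and $c$ is commutative [M, §7]. It would therefore provide such a pair, namely $T={!}$ and $d=(\varepsilon\otimes\varepsilon)c$. This proves part 2. ∎

## 5. Proof of Theorem C

Multisimulations and their isomorphisms form a symmetric multicategory enriched in groupoids. In §3.1 we proved representability by equivalences of groupoids. Its operadic nerve [L, §2.1] therefore makes $\mathbf S$ a symmetric monoidal ∞-category. "Coherently commutative comonoid" means commutative comonoid in this ∞-category.

We use the following dual form of Lurie's construction of free commutative algebras [L, §§3.1.1 and 3.1.3]. See [HM] for its application to linear logic.

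> Suppose a symmetric monoidal ∞-category has limits indexed by small groupoids, and each functor $-\otimes G$ preserves them. Then every object $F$ has a cofree commutative comonoid. It is the limit of $n\mapsto F^{\otimes n}$ over the groupoid of finite sets.

**Lemma 4.** $\mathbf S$ satisfies these hypotheses.

*Proof.* Call a simulation *tight* if its cell is invertible.

*Equivalences.* The equivalences of $\mathbf S$ are the tight simulations whose functor is an equivalence. Indeed, let $(L,\lambda)$ and $(L',\lambda')$ be mutually inverse. Then $L'\lambda$ is split monic and $\lambda L'$ is split epic. As $L'$ is an equivalence, $\lambda$ is invertible. Conversely, transport $\lambda^{-1}$ along an adjoint inverse of $L$.

*Limits.* Let $(A_\gamma,F_\gamma)$ be a diagram indexed by a small groupoid. Its transition maps are equivalences, and hence tight.

Over a groupoid, the representable presheaves are exactly the $X$ for which $\operatorname{Hom}(X,-)$ is cocontinuous. Equivalences preserve them. So the diagram of categories $\widehat{A_\gamma}$ comes from a diagram of groupoids $A_\gamma$. Let $A$ be its Grothendieck construction, which is a groupoid, and let $u_\gamma:A_\gamma\to A$ be the inclusions. The pseudolimit of the $\widehat{A_\gamma}$ is $\widehat A$, with projections $u_\gamma^*$.

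By tightness, the $F_\gamma$ act componentwise on this pseudolimit. This gives an accessible endofunctor $F$ with tight projections. A simulation into $F$ is precisely a coherent family of simulations into the $F_\gamma$, and likewise for isomorphisms. So $(A,F)$ is the limit.

The $u_\gamma^*$ jointly reflect isomorphisms. Consequently, a cone is a limit cone whenever its legs are tight and its underlying cone of categories is a limit cone.

*Preservation.* Tensoring with $(B,G)$ applies $[B^{op},-]$ to the underlying categories and functors. This preserves pseudolimits. It remains to show that tensoring preserves tightness of a simulation $(u^*,\lambda):(A,F)\to(A',F')$, where $u:A'\to A$.

Fix $Z$, $a'$ and $b$. Put $\Phi=F'(-)(a')$, and use $\lambda$ to identify $FX(ua')$ with $\Phi(u^*X)$. By (1), the cell of $(u^*,\lambda)\otimes G$ is the map
$$\int^{X,Y}\operatorname{Hom}(X\boxtimes Y,Z)\times\Phi(u^*X)\times GY(b)\ \longrightarrow\ \int^{X',Y}\operatorname{Hom}\big(X'\boxtimes Y,(u\times1)^*Z\big)\times\Phi(X')\times GY(b)$$
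given by restriction along $u$.

This map is natural in the accessible functor $\Phi$, and both sides preserve small colimits in $\Phi$. By (F2), it suffices to treat $\Phi=\operatorname{Hom}(D,-)$. In that case $\Phi u^*=\operatorname{Hom}(u_!D,-)$, where $u_!\dashv u^*$. The map is then induced by the adjunction bijection
$$\operatorname{Hom}(u_!D\boxtimes Y,Z)\cong\operatorname{Hom}\big(D\boxtimes Y,(u\times1)^*Z\big),$$
so it is invertible. ∎

Now apply this description of limits to $n\mapsto F^{\otimes n}$. The Grothendieck construction of $n\mapsto A^n$ is $\operatorname{Sym}A$. The limit endofunctor satisfies
$$\big((\operatorname{Sym}F)Z\big)\big|_{A^n}=F^{\otimes n}\big(Z|_{A^n}\big),$$
with permutations acting through the symmetry of $\otimes$. For polynomial $F$, formula (4) turns this into the formula of Theorem C. ∎

## 6. The question about analytic functors

In this section, *analytic* has the meaning of [H2, §3.4]: a functor $X\mapsto\sum_aX^{D(a)}/\Gamma(a)$ on **Set**, where each $\Gamma(a)$ is a group of permutations of $D(a)$.

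**Proposition 5.** Analytic functors are closed under $\otimes$. The tensor distributes over sums, and
$$X^D/\Gamma\ \otimes\ X^{D'}/\Gamma'\ \cong\ X^{D\times D'}/(\Gamma\times\Gamma').$$
They are not closed under $\multimap$, even when all exponents are finite.

*Proof.* The tensor formula follows from (4), because (1) preserves small colimits of functors in each variable. For finite exponents, it is the known arithmetic product of species [MM].

For the second claim, let $G(X)=X^2/S_2$. Let $H(X)=X^V/V$, where $V=(\mathbb Z/2)^2$ acts on itself by translation. By (2),
$$(G\multimap H)(X)=H(X\times\mathbb Z/2)^{S_2}.$$
An element is a translation class of maps $(x,\beta):V\to X\times\mathbb Z/2$ such that, for some $v\in V$,
$$x(-+v)=x,\qquad\beta(-+v)=\beta+1.$$

Such a $\beta$ has exactly two zeros. It is therefore a translate of a unique nonzero linear form. Normalize $\beta$ to be that form, and let $K$ be its kernel. Then $x$ is determined up to translation by $K$, and must be invariant under one of the two elements $v\notin K$.

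Each choice of $v$ gives a subfunctor isomorphic to $X^2/S_2$. The two subfunctors meet in the constant maps $x$. There are three choices of $K$, so
$$(G\multimap H)(X)\cong3\times\big(X^2/S_2\ \amalg_X\ X^2/S_2\big).$$

For an analytic functor $\Phi$, any two elements of $\Phi(2)$ with the same image in $\Phi(1)$ are the two projections of one element of $\Phi(2\times2)$: pair their representatives.

This fails for $G\multimap H$. Take the unordered pair $\{0,1\}$ in each of two glued copies of $X^2/S_2$. These two elements have the same image over $1$, but do not lie in a common copy. The two projections of a single element always do. So $G\multimap H$ is not analytic. ∎

Thus Hyvernat's tensor formula extends to analytic functors, but no analytic formula for the internal hom is possible. By Theorem A, the hom exists among accessible functors.

## References

* [AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
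* [B] P. N. Benton, A mixed linear and non-linear logic: proofs, terms and models, CSL 1994, LNCS 933.
* [COP] P. Clairambault, F. Olimpieri, H. Paquet, From thin concurrent games to generalized species of structures, arXiv:2302.01082.
* [CW] G. L. Cattani, G. Winskel, Profunctors, open maps and bisimulation, *Math. Struct. Comput. Sci.* 15 (2005).
* [DL] B. Day, S. Lack, Limits of small functors, *J. Pure Appl. Algebra* 210 (2007).
* [F] M. Fiore, Analytic functors between presheaf categories over groupoids, *Theoret. Comput. Sci.* 546 (2014), arXiv:1303.5638.
* [FGH] M. Fiore, N. Gambino, M. Hyland, Monoidal bicategories, differential linear logic, and analytic functors, arXiv:2405.05774.
* [FGHW] M. Fiore, N. Gambino, M. Hyland, G. Winskel, The cartesian closed bicategory of generalised species of structures, *J. London Math. Soc.* 77 (2008).
* [H1] P. Hyvernat, A linear category of polynomial diagrams, arXiv:1209.0940.
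* [H2] P. Hyvernat, A linear category of polynomial functors (extensional part), *Log. Methods Comput. Sci.* 10(2:2) (2014), arXiv:1403.0833.
* [He] C. Hermida, Representable multicategories, *Adv. Math.* 151 (2000).
* [HM] E. Harington, S. Mimram, ∞-categorical models of linear logic, FSCD 2025, LIPIcs 337.
* [K] G. M. Kelly, Doctrinal adjunction, in *Category Seminar*, Lecture Notes in Mathematics 420, 1974.
* [L] J. Lurie, *Higher Algebra*, 2017.
* [M] P.-A. Melliès, Categorical semantics of linear logic, *Panoramas et Synthèses* 27 (2009).
* [MM] M. Maia, M. Méndez, On the arithmetic product of combinatorial species, *Discrete Math.* 308 (2008).
* [MZ] P.-A. Melliès, N. Zeilberger, A bifibrational reconstruction of Lawvere's presheaf hyperdoctrine, arXiv:1601.06098.
* [S] M. Shulman, LNL polycategories and doctrines of linear logic, *Log. Methods Comput. Sci.* 19(2) (2023).
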